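\documentclass[10pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\eps}{\epsilon}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Cs}{C_{\text{sum}}}
\newcommand{\Rs}{R_{\text{sum}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Var}{Var}

\title{One Shift Suffices: A Short Second-Order Analysis of the Facilitated Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kosut, Effros, and Langberg showed that $\log K$ bits from a cooperation facilitator raise the achievable sum-rate of a multiple access channel by order $\sqrt{\log K/n}$ at blocklength $n$. We give short proofs of all three of their achievability theorems. One coding lemma replaces their two code analyses, and one comparison with a shifted Gaussian replaces their separate treatments of small and large $K$. The only outside results needed are the Berry-Esseen and Hoeffding inequalities and the probability of a type class. The argument extends their second-order bound from $\log K=o(n^{1/3})$ to $\log K=o(n)$ and reduces its remainder to $O(\log(nK)/n)$. We also show that a non-degeneracy condition, used implicitly in the original proof, cannot be dropped.
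\end{abstract}

\section{Introduction}

Two transmitters on a multiple access channel (MAC) ordinarily choose their codewords in ignorance of each other. Some of the resulting pairs suit the channel better than others, and without coordination the transmitters must accept whichever pair their messages select. A helper who sees both messages can do better by naming the best of a few candidate pairs.

Coordination between MAC encoders has been studied through conferencing~\cite{W83}, cribbing~\cite{WM85}, and the cooperation facilitator (CF)~\cite{NELH14}, which is the helper just described. For many channels, the sum-capacity has infinite slope when the output rate of the CF is zero~\cite{NEL18}. Under average error it is nonetheless continuous there~\cite{NLE19}, so sub-linear cooperation can help only in lower-order terms. Kosut, Effros, and Langberg~\cite{KEL} quantified this help. When the CF sends one of $K$ symbols, their second-order term is a quantile of the sum of a Gaussian and the maximum of $K$ further Gaussians. In particular, a single bit can improve the best known bound by order $\sqrt n$ message bits.

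We give a shorter route to these results, based on two observations. First, the Gaussian approximation should be expressed as a \emph{shift of the argument} of a cumulative distribution function (CDF). An additive error can grow by a factor of $K$ when the CDF is raised to the power $K$, but a shift does not grow at all. Second, the inequality $F(1-F)\le\kappa F'$ is preserved by i.i.d.\ maxima, and its constants add under independent sums. It converts errors in probability into errors in rate, uniformly in $K$, in a few lines.

\section{Problem Setup}

We use the model of~\cite{KEL}. Fix a memoryless MAC $p_{Y|X_1,X_2}$ with finite alphabets $\cX_1,\cX_2,\cY$. A code consists of a facilitator, two encoders, and a decoder,
\begin{align*}
f_0&:[M_1]\times[M_2]\to[K],\\
f_j&:[M_j]\times[K]\to\cX_j^n,\quad j=1,2,\\
g&:\cY^n\to[M_1]\times[M_2].
\end{align*}
Given messages $(m_1,m_2)$, user $j$ sends $f_j(m_j,f_0(m_1,m_2))$. An $(n,M_1,M_2,K,\eps)$ code has error probability at most $\eps$ for uniform messages. Let $\Rs(n,\eps,K)$ be the supremum of $\frac1n\log(M_1M_2)$ over such codes. Let $\Cs$ be the maximum of $I(X_1,X_2;Y)$ over product input distributions, and let $\cP^\star$ be the set of maximizers.

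Any input distribution $p_{X_1,X_2}$, product or not, defines a vector $\bi=(i_{12},i_1,i_2)$ of functions of $(x_1,x_2,y)$ by
\begin{gather*}
i_{12}=\log\frac{p(x_1,x_2|y)}{p(x_1)p(x_2)},\\
i_1=\log\frac{p(x_1|x_2,y)}{p(x_1)},\qquad
i_2=\log\frac{p(x_2|x_1,y)}{p(x_2)}.
\end{gather*}
All three are set to $-\infty$ where $p(x_1,x_2,y)=0$, and they are extended to sequences by summing over letters. Their means are
\begin{equation}\label{means}
\begin{gathered}
E[i_{12}]=I(X_1,X_2;Y)+I(X_1;X_2),\\
E[i_1]=I(X_1;X_2,Y),\quad E[i_2]=I(X_2;X_1,Y).
\end{gathered}
\end{equation}
For product inputs they are the usual densities $i(x_1,x_2;y)$, $i(x_1;y|x_2)$, and $i(x_2;y|x_1)$. In that case, let $i(x_1,x_2)$ and $v(x_1,x_2)$ be the mean and variance of $i_{12}$ given the inputs, and put
\[
V_1=\Var(i(X_1,X_2)),\qquad V_2=E[v(X_1,X_2)].
\]

Throughout, $\eps\in(0,1)$ is fixed, $n$ is large, $\log$ has base 2, and
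\[
\ell=\log(nK).
\]
Constants may depend on the channel, on $\eps$, and on a fixed input distribution, but never on $n$ or $K$. The variables $Z_0,Z_1,\ldots$ are standard Gaussians, independent of each other and of everything else. Their density is $\phi$, their CDF is $\Phi$, and $Q=1-\Phi$. We use the bound $Q(z)\le\frac12e^{-z^2/2}$ for $z\ge0$.

\section{Main Results}

Our theorems are numbered as in~\cite{KEL}. The first replaces the channel noise by a Gaussian and leaves the randomness of the codewords intact.

\begin{theorem}\label{thm:one}
Fix $p_{X_1}p_{X_2}$. Let $(X_1^n(k),X_2^n(k))$, $k\in[K]$, be independent with letters i.i.d.\ from $p_{X_1}p_{X_2}$, and let
\[
A=\max_{k\in[K]}\sum_{t=1}^n i(X_{1t}(k),X_{2t}(k)).
\]
There is a constant $c$ such that an $(n,M_1,M_2,K,\eps)$ code exists whenever
\begin{align}
&\Pr\Big(A+\sqrt{nV_2}\,Z_0<\log(M_1M_2K\sqrt n)\Big)\le\eps-c\sqrt{\tfrac{\ell}{n}},\label{c0}\\
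&\log M_1\le nI(X_1;Y|X_2)-c\sqrt{n\ell},\label{c1}\\
&\log M_2\le nI(X_2;Y|X_1)-c\sqrt{n\ell}.\label{c2}
\end{align}
\end{theorem}

The second-order term is described by
\[
S_K=\sqrt{V_2}\,Z_0+\sqrt{V_1}\max_{k\in[K]}Z_k
\]
and its quantiles $F_{S_K}^{-1}(p)=\sup\{s:\Pr(S_K\le s)\le p\}$. We need only the following facts about them.

\begin{lemma}\label{lem:quantile}
Uniformly over $K\ge1$ and $0\le\eta\le\eps/2$,
\begin{align*}
|F_{S_K}^{-1}(\eps-\eta)|&=O\big(\sqrt{\log(2K)}\big),\\
F_{S_K}^{-1}(\eps-\eta)&\ge F_{S_K}^{-1}(\eps)-O(\eta).
\end{align*}
\end{lemma}

\begin{IEEEproof}
The first claim follows from the union bound $\Pr(\max_{0\le k\le K}|Z_k|>t)\le(K+1)e^{-t^2/2}$.

For the second, call a random variable \emph{$\kappa$-steep} if its CDF $F$ and density $f$ satisfy $F(1-F)\le\kappa f$. Since $\Phi Q\le2\phi$,
\[
\Phi^K(1-\Phi^K)\le K\Phi^KQ\le2(\Phi^K)'.
\]
Hence $\sigma\max_{k\in[K]}Z_k$ is $2\sigma$-steep for all $\sigma>0$ and $K\ge1$.

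Next, let $B$ and $C$ be independent and respectively $\kappa_B$- and $\kappa_C$-steep, and let $\chi=1(B+C\le s)$. Jensen's inequality gives $\Var(E[\chi|B])\le E[\Var(\chi|C)]$, so
\begin{align*}
\Var(\chi)&\le E[\Var(\chi|B)]+E[\Var(\chi|C)]\\
&\le\kappa_CE[f_C(s-B)]+\kappa_BE[f_B(s-C)]\\
&=(\kappa_B+\kappa_C)f_{B+C}(s).
\end{align*}
The left side is $F_{B+C}(s)(1-F_{B+C}(s))$. Thus $S_K$ is $\kappa$-steep with $\kappa=2\sqrt{V_1}+2\sqrt{V_2}$, and $F_{S_K}^{-1}$ has derivative at most $\kappa/(p(1-p))$ at $p$. (A summand of $S_K$ that vanishes is omitted. If both vanish, every quantile is zero.)
\end{IEEEproof}

\begin{theorem}\label{thm:two}
Let $p_{X_1}p_{X_2}\in\cP^\star$ satisfy $I(X_1;X_2|Y)>0$. If $\log K=o(n)$, then
\[
\Rs(n,\eps,K)\ge\Cs+\frac{F_{S_K}^{-1}(\eps)}{\sqrt n}-O\left(\frac{\log(nK)}{n}\right).
\]
\end{theorem}

\begin{remark}\label{rem:hyp}
The condition $I(X_1;X_2|Y)>0$ is absent from the statement of \cite[Thm.~2]{KEL}, but the proof there requires it. That proof begins by choosing rates with
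\begin{equation}\label{split}
\begin{gathered}
r_1+r_2=\Cs,\\
r_1<I(X_1;Y|X_2),\quad r_2<I(X_2;Y|X_1).
\end{gathered}
\end{equation}
The two upper limits add to $\Cs+I(X_1;X_2|Y)$, so such rates exist exactly when our condition holds. The Appendix shows that the theorem is false without it.
\end{remark}

The last bound allows $K$ to be exponentially large. Let
\[
\Delta(a)=\max_{p_{X_1,X_2}:\,I(X_1;X_2)\le a}I(X_1,X_2;Y)-\Cs.
\]

\begin{theorem}\label{thm:three}
There is a constant $c$ such that, if $\log K\ge c\log n$,
\[
\Rs(n,\eps,K)\ge\Cs+\Delta\Big(\frac{\log K-c\log n}{n}\Big)-O\Big(\frac1{\sqrt n}\Big).
\]
\end{theorem}

\begin{remark}
As $K\to\infty$, the ratio $\max_kZ_k/\sqrt{2\ln K}$ tends to 1 in probability. When $V_1>0$, Theorem~\ref{thm:two} by itself therefore gives the benefit $(1-o(1))\sqrt{2V_1\ln K/n}$ for every $K\to\infty$ with $\log K=o(n)$. In~\cite{KEL}, the upper part of this range requires Theorem~\ref{thm:three} and a separate expansion of $\Delta$ near zero.
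\end{remark}

\subsection{Comparison to prior work}

Theorems~\ref{thm:one} and~\ref{thm:three} are those of~\cite{KEL}. Theorem~\ref{thm:two} appears there for $\log K=o(n^{1/3})$, with a remainder of order $\frac1n$ times $\log n$, $K$, $\log^{3/2}n$, or $\log^{3/2}K$ in four successive ranges of $K$. Our remainder is no larger in the first range and improves on the other three. For $K=1$, the second-order term is the known one for the MAC without cooperation; see, e.g., \cite{TK14,SMG15}.

The proof in~\cite{KEL}, the only earlier one we know, has two cases, divided at $K=\log^{3/2}n$. The larger case imports a moderate deviations theorem~\cite{CFS13}. The proof also uses outside estimates for Gaussian maxima and an appendix that bounds the density of $S_K$ by a case analysis. Here Lemmas~\ref{lem:quantile} and~\ref{lem:shift} do all of this work. In addition, \cite{KEL} proves Theorem~\ref{thm:three} with a second random code, a second error analysis, and a rate split like~\eqref{split}. We reuse the first code and need no such split. No lemma of~\cite{KEL} is used below.

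Several ideas are borrowed. The best-of-$K$ code, its threshold decoder and scores, and the outline of the proof of Theorem~\ref{thm:one} come from~\cite{KEL}, which builds on~\cite{NEL18}. Applying Berry-Esseen under a tilted law is Cram\'er's method; see \cite[Ch.~XVI]{Feller}. Lemma~\ref{lem:shift} is a one-sided relative of the quantile inequality of Koml\'os, Major, and Tusn\'ady~\cite{KMT,MZ12}, and we prove it directly. The variance bound in Lemma~\ref{lem:quantile} is the two-variable Efron-Stein inequality~\cite{ES81}. Steepness is a Cheeger-type condition, and the stability of such conditions under products is due to Bobkov and Houdr\'e~\cite{BH97}.

\section{Proof of Theorem~\ref{thm:one}}

We begin with the coding lemma, which also yields Theorem~\ref{thm:three}. Inequalities between vectors are componentwise.

\begin{lemma}\label{lem:code}
Fix $p_{X_1,X_2}$, a score $s:\cX_1^n\times\cX_2^n\to\mathbb{R}$, and thresholds $\bg=(\gamma_{12},\gamma_1,\gamma_2)$. Let $T_k=(X_1^n(k),X_2^n(k),Y^n(k))$, $k\in[K]$, be independent with letters i.i.d.\ from $p_{X_1}p_{X_2}p_{Y|X_1,X_2}$. Let $k^\star$ be the least index maximizing $s(X_1^n(k),X_2^n(k))$. Then some code has error probability at most
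\begin{multline}\label{oneshot}
\Pr(\bi(T_{k^\star})\not\ge\bg)+(K+1)(M_1M_2-1)2^{-\gamma_{12}}\\
+(M_1-1)2^{-\gamma_1}+(M_2-1)2^{-\gamma_2}.
\end{multline}
\end{lemma}

\begin{IEEEproof}
Draw all codewords $f_j(m,k)\sim p_{X_j}^n$ independently. The CF sends the least $k$ maximizing $s(f_1(m_1,k),f_2(m_2,k))$. On receiving $y^n$, the decoder \emph{accepts} a triple $(m_1,m_2,k)$ if
\[
\bi(f_1(m_1,k),f_2(m_2,k),y^n)\ge\bg,
\]
and it outputs the messages of the first accepted triple, if any.

Suppose $(1,1)$ is sent; the other pairs are treated identically. Put $X_j^n(k)=f_j(1,k)$ and give each of these $K$ pairs its own channel output $Y^n(k)$, so that the receiver sees $Y^n(k^\star)$. The first term of~\eqref{oneshot} is the probability that $(1,1,k^\star)$ is not accepted. It remains to bound the probability that a triple with $(m_1,m_2)\ne(1,1)$ is accepted.

Call a word \emph{fresh} if it is drawn from $p_{X_j}^n$ independently of the other arguments of $\bi$. By the definition of $\bi$, we have $E[2^{i_j}]\le1$ if word $j$ is fresh, and $E[2^{i_{12}}]\le1$ if both words are. By Markov's inequality, the test is then passed with probability at most $2^{-\gamma_j}$ or $2^{-\gamma_{12}}$, respectively.

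For the triple $(m_1,m_2,k^\star)$, word $j$ is fresh whenever $m_j\ne1$. This triple therefore contributes $2^{-\gamma_1}$ if $m_2=1$, $2^{-\gamma_2}$ if $m_1=1$, and $2^{-\gamma_{12}}$ otherwise.

Now fix $k$, assuming $K\ge2$, and let $k'$ be the index that wins when candidate $k$ is withdrawn. The word $Y^n(k')$ is independent of all codewords with index $k$, and it is the received word whenever $k^\star\ne k$. So the probability that $k^\star\ne k$ and $(m_1,m_2,k)$ is accepted is at most $2^{-\gamma_{12}}$. Summing these contributions bounds the expected error probability by~\eqref{oneshot}.
\end{IEEEproof}

We use the Berry-Esseen theorem in a form that tolerates an inexact variance.

\begin{lemma}\label{lem:BE}
Let $\Sigma$ be a sum of independent variables, each within $b$ of its mean, and let $\sigma^2=\Var(\Sigma)$. For every $\tau>0$,
\[
\sup_z\Big|\Pr\Big(\frac{\Sigma-E\Sigma}{\tau}\le z\Big)-\Phi(z)\Big|
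\le\frac{9b}{\tau}+2\Big|\frac{\sigma^2}{\tau^2}-1\Big|.
\]
\end{lemma}

\begin{IEEEproof}
We may assume $|\sigma^2/\tau^2-1|\le\frac12$. The Berry-Esseen theorem \cite[Sec.~XVI.5]{Feller} puts the CDF of $(\Sigma-E\Sigma)/\sigma$ within $6\rho/\sigma^3$ of $\Phi$, where $\rho\le b\sigma^2$ is the sum of the third absolute central moments. This is at most $9b/\tau$. Also, since $|x|\phi(x)\le1$,
\[
|\Phi(z\tau/\sigma)-\Phi(z)|\le|\ln(\sigma/\tau)|\le|\sigma^2/\tau^2-1|.
\]
\end{IEEEproof}

To prove Theorem~\ref{thm:one}, apply Lemma~\ref{lem:code} with the product distribution, the score $\sum_ti(x_{1t},x_{2t})$, and
\[
\gamma_{12}=\log(M_1M_2K\sqrt n),\qquad\gamma_j=\log(M_j\sqrt n).
\]
The last three terms of~\eqref{oneshot} total at most $4/\sqrt n$.

Let $b>0$ bound $|i_1|$, $|i_2|$, and $v$ on the support. By Hoeffding's inequality~\cite{H63}, a sum of $n$ independent terms in $[-b,b]$ deviates from its mean by more than $2b\sqrt{n\ell}$ with probability at most $2e^{-2\ell}\le2/(nK)$. Hence, outside an event of probability $6/n$, the sums of $i_1$, $i_2$, and $v$ along every $T_k$ are within $2b\sqrt{n\ell}$ of $nI(X_1;Y|X_2)$, $nI(X_2;Y|X_1)$, and $nV_2$. For $c\ge2b+1$, conditions \eqref{c1} and \eqref{c2} then give $i_j(T_{k^\star})\ge\gamma_j$ for $j=1,2$.

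Finally, condition on the inputs of all $K$ candidates. Then $i_{12}(T_{k^\star})$ is a sum of independent bounded terms. Its mean is $A$, and its variance is the sum of $v$ along $T_{k^\star}$. When that variance is within $2b\sqrt{n\ell}$ of $nV_2$, Lemma~\ref{lem:BE} with $\tau^2=nV_2$ has error $O(\sqrt{\ell/n})$. Averaging over the inputs,
\begin{multline*}
\Pr(i_{12}(T_{k^\star})<\gamma_{12})\\
\le\Pr\big(A+\sqrt{nV_2}\,Z_0<\gamma_{12}\big)+O\big(\sqrt{\ell/n}\big).
\end{multline*}
If $V_2=0$, this holds because $i_{12}(T_{k^\star})=A$. By~\eqref{c0}, the bound~\eqref{oneshot} is at most $\eps$ once $c$ is large enough.

\section{Proof of Theorem~\ref{thm:two}}

The next lemma compares the best of $K$ scores with the best of $K$ Gaussians, for all sub-exponential $K$ at once.

\begin{lemma}\label{lem:shift}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ and bounded, with mean 0 and variance 1, and let $G$ be the CDF of $W=n^{-1/2}\sum_{t=1}^n\xi_t$. If $\log K=o(n)$, there is a shift $\delta=O(\ell/\sqrt n)$ such that, uniformly in $z\in\mathbb{R}$,
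\[
G(z-\delta)^K\le\Phi(z+\delta)^K+O(1/\sqrt n).
\]
\end{lemma}

\begin{IEEEproof}
Let $L=\sqrt{2\ln(nK)}$, so that $L=o(\sqrt n)$. Outside $[0,L]$ no shift is needed. If $z>L$, then $\Phi(z)^K\ge1-KQ(L)\ge1-1/n$. If $z<0$, then $G(z)\le\Phi(z)+O(1/\sqrt n)\le\frac34$ by Lemma~\ref{lem:BE}, and $x\mapsto x^K$ has slope at most 2 on $[0,\frac34]$.

For $0\le z\le L$, we show that $G(z-\delta)\le\Phi(z+\delta)$. Put $\lambda=z/\sqrt n$ and $\Lambda(\lambda)=\ln E[e^{\lambda\xi_1}]$, and let $\tilde E$ denote expectation under the tilted law with density $e^{zW-n\Lambda(\lambda)}$. Under this law, $\xi_1,\ldots,\xi_n$ are i.i.d.\ with mean $\Lambda'(\lambda)=\lambda+O(\lambda^2)$ and variance $\Lambda''(\lambda)=1+O(\lambda)$. Let $\mu=\tilde E[W]$ and $U=W-\mu$. By Lemma~\ref{lem:BE} with $\tau=\sqrt n$, the tilted CDF of $U$ is within $\eta$ of $\Phi$, where $\eta=O(L/\sqrt n)=o(1)$ does not depend on $z$. Since $\Lambda(\lambda)=\lambda^2/2+O(\lambda^3)$, a suitable constant multiple $\delta$ of $L^2/\sqrt n$ satisfies
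\begin{equation}\label{taylor}
\mu-6\eta\ge z-\delta,\qquad n\Lambda(\lambda)-z\mu\ge-\frac{z^2}{2}-z\delta.
\end{equation}

Let $h(u)=\min\{1,e^{-zu}\}\,1(u>-6\eta)$. This function takes values in $[0,1]$, and each set $\{h>t\}$ is an interval. So replacing $U$ by $Z_0$ changes its expectation by at most $2\eta$, and
\begin{align*}
\tilde E[h(U)]&\ge\int_{-6\eta}^0\phi(u)\,du+\int_0^\infty e^{-zu}\phi(u)\,du-2\eta\\
&\ge e^{z^2/2}Q(z).
\end{align*}
Here the second integral equals $e^{z^2/2}Q(z)$, and the first is at least $2\eta$ because $\phi\ge\frac13$ near zero. Undoing the tilt and using~\eqref{taylor},
\begin{align*}
1-G(z-\delta)&\ge\Pr(U>-6\eta)\\
&\ge e^{n\Lambda(\lambda)-z\mu}\,\tilde E[h(U)]\\
&\ge e^{-z\delta}Q(z)\ge Q(z+\delta).
\end{align*}
The last step holds since $\phi(u+\delta)\le e^{-z\delta}\phi(u)$ for $u\ge z$.
\end{IEEEproof}

If $V_1>0$, apply Lemma~\ref{lem:shift} with $\xi_t=(i(X_{1t},X_{2t})-\Cs)/\sqrt{V_1}$ and $z+\delta=u/\sqrt{V_1}$. This gives a constant $c_1\ge0$ such that, for all real $u$,
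\begin{multline*}
\Pr\big(A<n\Cs+\sqrt n\,u-c_1\ell\big)\\
\le\Pr\Big(\sqrt{V_1}\max_{k\in[K]}Z_k<u\Big)+O(1/\sqrt n).
\end{multline*}
The same is true if $V_1=0$, since then $A=n\Cs$. Substitute $u=s-\sqrt{V_2}\,Z_0$ and average over $Z_0$. For all real $s$,
\begin{multline}\label{compare}
\Pr\big(A+\sqrt{nV_2}\,Z_0<n\Cs+\sqrt n\,s-c_1\ell\big)\\
\le\Pr(S_K<s)+O(1/\sqrt n).
\end{multline}

Choose $s=F_{S_K}^{-1}(\eps-c_2\sqrt{\ell/n})$, with the constant $c_2$ so large that the right side of~\eqref{compare} is at most the right side of~\eqref{c0}. Put $D=\sqrt n\,s-(c_1+1)\ell$. By Lemma~\ref{lem:quantile},
\[
D=o(n),\qquad D\ge\sqrt n\,F_{S_K}^{-1}(\eps)-O(\ell).
\]
The rates $r_j=I(X_j;Y)+\frac12I(X_1;X_2|Y)$ are positive and satisfy~\eqref{split}. Let $M_j=\lfloor2^{nr_j+D/2}\rfloor$. Then \eqref{c1} and \eqref{c2} hold because $D$ and $\sqrt{n\ell}$ are $o(n)$. Condition~\eqref{c0} follows from~\eqref{compare}, because
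\[
\log(M_1M_2K\sqrt n)\le n\Cs+D+\ell=n\Cs+\sqrt n\,s-c_1\ell.
\]
Theorem~\ref{thm:one} now supplies a code with $\log(M_1M_2)\ge n\Cs+D-2$, as required.

\section{Proof of Theorem~\ref{thm:three}}

Let $a=(\log K-c\log n)/n$ and $d=|\cX_1||\cX_2|$. Round a distribution attaining $\Delta(a)$ to an $n$-type $p_{X_1,X_2}$, moving each entry by at most $1/n$. Every entropy changes by $O(\frac{\log n}{n})$, with a constant that depends only on the alphabets. Writing $J=I(X_1;X_2)$ and $I=I(X_1,X_2;Y)$ under this type,
\[
J\le a+O\big(\tfrac{\log n}{n}\big),\qquad I\ge\Cs+\Delta(a)-O\big(\tfrac{\log n}{n}\big).
\]

A pair drawn from $p_{X_1}^np_{X_2}^n$ has joint type $p_{X_1,X_2}$ with probability at least $\pi_n=(n+1)^{-d}2^{-nJ}$ \cite[Thm.~11.1.4]{CT}. If $c$ is large enough, then $K'=\lceil n/\pi_n\rceil$ is at most $K$. Apply Lemma~\ref{lem:code} with $K'$ candidates, taking the score to be the indicator of this joint type. The selected pair has that type except with probability $(1-\pi_n)^{K'}\le e^{-n}$.

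Given any pair of that type, each component of $\bi(T_{k^\star})$ is a sum of independent terms. Its mean is $n$ times the corresponding value in~\eqref{means}, and its variance is at most $n$ times the corresponding single-letter second moment. These moments are bounded uniformly over input distributions. Indeed, each density is a signed sum of logarithms of marginals of $p(x_1,x_2,y)$, and $x\log^2x$ is bounded on $[0,1]$. Set each threshold $b\sqrt n$ below its mean. By Chebyshev's inequality, a large constant $b$ makes the first term of~\eqref{oneshot} at most $\eps/2+e^{-n}$.

Now choose
\[
M_1=\big\lceil2^{nI(X_1;Y)-2b\sqrt n}\big\rceil,\quad
M_2=\big\lceil2^{nI(X_2;Y|X_1)-2b\sqrt n}\big\rceil.
\]
Since $I(X_1;Y)\le E[i_1]$ and $I(X_2;Y|X_1)\le E[i_2]$, each of the last two terms of~\eqref{oneshot} is at most $2^{-b\sqrt n}$. Also $M_1M_2-1\le3\cdot2^{nI-2b\sqrt n}$ and $\gamma_{12}=n(I+J)-b\sqrt n$, so the second term is $O(n^{d+1}2^{-b\sqrt n})$. For large $n$ the error probability is therefore at most $\eps$, and the sum-rate is at least $I-4b/\sqrt n$.

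\appendix[A Counterexample for Remark~\ref{rem:hyp}]

Let each user have its own binary erasure channel with erasure probability $\frac12$, the two channels being independent, and let the receiver see both outputs. Uniform inputs achieve $\Cs=1$, with $I(X_1;X_2|Y)=0$, $V_1=0$, and $V_2=\frac12$. Take $\eps=\frac12$, so that $F_{S_K}^{-1}(\eps)=0$, and take any $K$ with $\log K=o(n^{1/3})$. Without the non-degeneracy condition, either version of Theorem~\ref{thm:two} would give codes with $\log(M_1M_2)\ge n-o(\sqrt n)$ and success probability at least $\frac12$.

Fix the erasure patterns, and let $N_j$ count the unerased symbols of user $j$. For a given $m_2$, the output is determined by the CF symbol and $N_1$ bits, so at most $K2^{N_1}$ values of $m_1$ are decoded correctly. The same holds with the users exchanged. The success probability is therefore at most
\[
E\Big[\min\Big\{1,\frac{K2^{N_1}}{M_1},\frac{K2^{N_2}}{M_2}\Big\}\Big]
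\le\frac1n+\prod_{j=1}^2\Pr(N_j\ge t_j),
\]
where $t_j=\log M_j-\ell$. Write $t_j=(n+a_j\sqrt n)/2$, so that $a_1+a_2\ge-o(1)$. By Lemma~\ref{lem:BE}, the right side is
\[
Q(a_1)Q(a_2)+o(1)\le Q(a_1)(1-Q(a_1))+o(1)\le\tfrac14+o(1),
\]
which is a contradiction.

\end{document}
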